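\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\pcal}{\mathcal{P}}
\newcommand{\rcal}{\mathcal{R}}
\newcommand{\hcal}{\mathcal{H}}
\newcommand{\kcal}{\mathcal{K}}
\newcommand{\bcal}{\mathcal{B}}
\newcommand{\ccal}{\mathcal{C}}
\newcommand{\ical}{\mathcal{I}}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{maintheo}{{\sc Theorem}}
\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}
\newtheorem{cor}[theo]{{\sc Corollary}}
\newenvironment{rem}{\medskip\noindent{\it Remark:\/} }{\medskip}
\newenvironment{defin}{\medskip\noindent{\it Definition:\/} }{\medskip}

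\title[Ample line bundles and symplectic hypersurfaces]
{A numerical criterion for ampleness on symplectic manifolds and a converse to Donaldson's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Donaldson constructed symplectic hypersurfaces in a compact symplectic manifold $(M^{2m},\om)$ as zero sets of sections of high powers of a line bundle with curvature $\om$. We ask which other line bundles $L$ have this property. We show that it suffices that the curvature form $\beta$ of $L$ satisfy the scalar inequalities $\beta^k\wedge\om^{m-k}>0$ for $1\le k\le m$. Under this hypothesis, a uniformly small change of connection makes the curvature compatible with an $\om$-tame almost complex structure. Conversely, we show that if $\beta$ is a limit of uniformly symplectic hypersurfaces, then $\om+t\beta$ is nondegenerate for all $t\ge0$. The two conditions agree after multiplying $M$ by a projective space of large dimension. This gives an exact stable criterion on every compact symplectic manifold: a nondegenerate curvature form is stably a limit of uniformly symplectic hypersurfaces if and only if it tames some $\om$-tame almost complex structure.
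\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Kodaira's theorem identifies the positive line bundles on a compact complex manifold with the ample ones, and the criteria of Nakai--Moishezon and Demailly--P\u aun \cite{DP} recognize them by numerical inequalities. The symplectic theory has been built around one line bundle. If the curvature of $L$ is the symplectic form $\om$, then high powers $L^N$ have sections with symplectic zero sets (Donaldson \cite{Do}, Auroux \cite{Au1}), and they satisfy analogues of the theorems of Kodaira and Tian (Shiffman--Zelditch \cite{SZ}). Our purpose is to find out which line bundles on a given symplectic manifold deserve to be called ample.

Throughout, $(M,\om)$ is a compact symplectic manifold of dimension $2m$ without boundary. By the {\it curvature form\/} of a hermitian line bundle with unitary connection we mean $\beta=\frac{i}{2\pi}\Theta$, where $\Theta$ is the curvature. Donaldson's construction applies to $L$, and produces $\om$-symplectic hypersurfaces, as soon as there is an almost complex structure compatible with $\beta$ and tamed by $\om$. This happens exactly when the eigenvalues of $\om^{-1}\beta$ have positive real part (Lemma \ref{tame}). Our first result replaces this spectral condition by inequalities of Nakai--Moishezon type, which allow the eigenvalues to lie far into the left half-plane.

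\begin{maintheo}\label{main1}
Let $\beta$ be a closed $2$-form on $M$ such that
\begin{equation}\label{numerical}
\beta^k\wedge\om^{m-k}>0\qquad\text{for }1\le k\le m .
\end{equation}
Then:

\noindent{\rm (a)} There are $1$-forms $\alpha$ of arbitrarily small sup norm such that $\beta+d\alpha$ is compatible with an $\om$-tame almost complex structure.

\noindent{\rm (b)} If $\beta$ is the curvature form of $L$, then for all large $N$ the bundle $L^N$ has a section whose zero set $Z_N$ is an $\om$-symplectic hypersurface. The $Z_N$ can be chosen uniformly symplectic, with $\frac1N[Z_N]\to\beta$ as currents.
\end{maintheo}

A form compatible with an $\om$-tame structure always satisfies (\ref{numerical}). So part (a) describes exactly the cohomology classes to which almost holomorphic methods apply. In particular, the Szeg\H o kernel asymptotics and the embedding theorem of \cite{SZ} become available for every $L$ as in (b), with respect to an $\om$-tame structure.

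The term `uniformly symplectic' is defined in \S\ref{s-uniform}. Its main requirement is that the defining sections satisfy $|\dbar s_N|\le\kappa|\partial s_N|$ near their zero sets, for some fixed $\kappa<1$. This is much weaker than asymptotic holomorphicity, and it has no evident bearing on the curvature beyond the inequality $\beta\wedge\om^{m-1}\ge0$. Our second result is that it nevertheless forces positivity.

\begin{maintheo}\label{main2}
If a closed $2$-form $\beta$ is a limit of uniformly symplectic hypersurfaces, then
\begin{equation}\label{ray}
(\om+t\beta)^m>0\qquad\text{for all }t\ge0 .
\end{equation}
\end{maintheo}

\noindent Theorem \ref{converse} is a more precise version, in which the limit need not be smooth. For curvature of type $(1,1)$, condition (\ref{ray}) is ordinary semipositivity.

At each point, (\ref{numerical}) says that the polynomial $(\om+t\beta)^m/\om^m$ has positive coefficients, while (\ref{ray}) says that it is positive on $[0,\infty)$. By a theorem of P\'olya, the difference disappears upon multiplication by a high power of $1+t$. We thus arrive at the following criterion.

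\begin{maintheo}\label{main3}
Let $L\to M$ have nondegenerate curvature form $\beta$, and let $\om_k$ be the Fubini--Study form on $\CP^k$, normalized to be the curvature form of $\mathcal O(1)$. The following are equivalent:
\begin{enumerate}
\item[(i)] $(1-t)\om+t\beta$ is symplectic for $0\le t\le1$;
\item[(ii)] some almost complex structure is tamed by both $\om$ and $\beta$;
\item[(iii)] for some $k\ge0$, the form $\beta+\om_k$ is a limit of uniformly symplectic hypersurfaces in $(M\times\CP^k,\om+\om_k)$;
\item[(iv)] the same holds for all sufficiently large $k$.
\end{enumerate}
\end{maintheo}

The factor $\CP^k$ cannot be omitted (\S\ref{s-example}). We do not determine the exact set of limit forms on $M$ itself. It contains the curvature forms satisfying (\ref{numerical}), and all its elements satisfy (\ref{ray}).

Let us indicate the related work. Auroux \cite{Au2} works with line bundles whose curvature is positive and has controlled $(0,2)$-part, and Opshtein \cite{Op} runs Donaldson's construction simultaneously for several forms close to $\om$. To our knowledge, the earlier existence theorems for hypersurfaces in general symplectic manifolds all stay within the spectral condition above. The problem of which homology classes contain symplectic submanifolds was studied by L\^e \cite{Le}, Li \cite{Li} and, in dimension four, Hamilton \cite{Ha}. The equivalence of (i) and (ii) in Theorem \ref{main3} is due to Massot, Niederkr\"uger and Wendl \cite{MNW}, who credit S\'evennec and Sikorav. Conditions (\ref{numerical}) and (\ref{ray}) appear in \cite{MNW} in connection with weak fillings of contact manifolds.

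Theorem \ref{main1} is proved by convex integration \cite{Gr}, with corrugations modeled on those of Kuiper \cite{Ku}. The key observation is that a perturbation of $\beta$ of rank two can imitate a rescaling of $\beta$ to first order, and that to second order it then applies Laguerre's multiplier sequence $e^{-sk^2}$ (see \cite{PS}) to the polynomial $(\om+t\beta)^m/\om^m$. Theorem \ref{main2} rests on positivity of intersections with pseudoholomorphic curves. There may be no closed curves, so we construct local ones with prescribed average direction, in the spirit of Bangert's complex lines \cite{Ba}. We obtain them from a Beltrami system by the methods of Bojarski \cite{Bo} and Sukhov--Tumanov \cite{ST}. The main difficulty is to keep these curves from clinging to the hypersurface.

The paper is arranged as follows. In \S\ref{s-pairs} we collect the linear algebra and define uniformly symplectic sequences. In \S\ref{s-poly} we study two flows on the space of polynomials and construct common Lyapunov functions for them. These guide the corrugations of \S\ref{s-exist}, where Theorem \ref{main1} is proved. We prove Theorem \ref{main2} in \S\ref{s-converse}, which does not depend on \S\S\ref{s-poly}--\ref{s-exist}. Theorem \ref{main3} and an example are in \S\ref{s-ample}.

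\section{Pairs of forms and symplectic hypersurfaces}\label{s-pairs}

\subsection{The Pfaffian polynomial}

Let $(V,\om)$ be a symplectic vector space of dimension $2m$ with an auxiliary inner product $\langle\ ,\ \rangle$. For $b\in\Lambda^2V^*$, define $A=A_b$ by $b(v,w)=\om(Av,w)$. Then $A$ is {\it $\om$-self-adjoint\/}, meaning that $\om(Av,w)=\om(v,Aw)$. Put
$$p_b(t)=\frac{(\om+tb)^m}{\om^m}=1+\sum_{k=1}^ma_k(b)t^k=\prod_{j=1}^m(1+\la_jt).$$
Since $p_b(t)^2=\det(1+tA)$, the eigenvalues of $A$ are the $\la_j$, each taken twice. We shall compare the two open cones
$$\pcal=\{b:\ a_k(b)>0\text{ for all }k\},\qquad\rcal=\{b:\ \Re\la_j>0\text{ for all }j\}.$$
Factoring $p_b$ over $\R$ shows that $\rcal\subset\pcal$. The inclusion is strict for $m\ge3$. We write $\pcal(M)$ and $\rcal(M)$ for the corresponding open subsets of $\Lambda^2T^*M$.

Given a symplectic form $\Omega$ and an inner product $g_0$, write $\Omega=g_0(B\,\cdot,\cdot)$ and let $B=J|B|$ be the polar decomposition. Then $J$ is compatible with $\Omega$, with associated inner product $g=\Omega(\cdot,J\cdot)=g_0(|B|\,\cdot,\cdot)$. We call $g$ the {\it $\Omega$-polarization\/} of $g_0$. It depends smoothly on $(\Omega,g_0)$.

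\begin{lem}\label{polar}
If $T$ is $\Omega$-self-adjoint, then $\|T\|_g\le\|T\|_{g_0}$.
\end{lem}

\begin{proof}
Take all norms with respect to $g_0$. We have $\big||B|v\big|=\sup_{|w|=1}\Omega(v,w)$, so self-adjointness gives $\big\||B|T|B|^{-1}\big\|\le\|T\|$. The three lines theorem for $|B|^zT|B|^{-z}$ now yields $\|T\|_g=\big\||B|^{1/2}T|B|^{-1/2}\big\|\le\|T\|$.
\end{proof}

\begin{lem}\label{tame}
A form $b$ is compatible with an $\om$-tame complex structure $J$ if and only if $b\in\rcal$. One can choose $J=J(b)$ to depend smoothly on $b\in\rcal$ and on the auxiliary inner product.
\end{lem}

\begin{proof}
If $J$ is compatible with $b$ and $g=b(\cdot,J\cdot)$, then $\om(v,Jv)=g(A^{-1}v,v)$. When this is positive for $v\ne0$, the eigenvalues of $A^{-1}$, and hence of $A$, have positive real part.

Conversely, let $b\in\rcal$. Put $T_s=\exp(-sA^{-1})$ and $g_0=\int_0^\infty\langle T_s\cdot,T_s\cdot\rangle\,ds$. Since $\frac d{ds}g_0(T_sv,T_sv)=-\langle T_sv,T_sv\rangle$, we have $\|T_s\|_{g_0}\le e^{-cs}$ for some $c>0$. The $T_s$ are $b$-self-adjoint. By Lemma \ref{polar}, the same bound holds for the $b$-polarization $g$ of $g_0$. Differentiating at $s=0$ gives $g(A^{-1}v,v)\ge c\,g(v,v)$.
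\end{proof}

\subsection{Perturbations of rank two}

A rapidly oscillating potential changes a closed $2$-form by a term $\xi\wedge\eta$. The next lemma says that, as far as $p_b$ can tell, such terms imitate the variations $b+\ep b$ and $b+\ep\om$ to first order. No assumption on multiplicities of eigenvalues is needed.

\begin{lem}\label{ranktwo}
For every $b\in\Lambda^2V^*$ there are $\xi,\eta_1,\eta_2\in V^*$ such that, for all $\ep\in\R$ and $1\le k\le m$,
\begin{align*}
a_k(b+\ep\,\xi\wedge\eta_1)&=(1+\ep k)\,a_k(b),\\
a_k(b+\ep\,\xi\wedge\eta_2)&=a_k(b)+\ep(m-k+1)\,a_{k-1}(b),
\end{align*}
where $a_0=1$.
\end{lem}

\begin{proof}
The left sides are affine in $\ep$, because $(\xi\wedge\eta)^2=0$. The right sides are the linearizations of $a_k(b+\ep b)$ and $a_k(b+\ep\om)$. So it suffices to match first variations. For small $t$, a variation $\dot A$ produces
$$\dot p_b(t)=\tfrac t2\,p_b(t)\tr\big((1+tA)^{-1}\dot A\big),$$
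and $(1+tA)^{-1}$ lies in the algebra $\R[A]$.

Let $\xi=\om(v,\cdot)$ and $\eta=\om(w,\cdot)$. The variation $\xi\wedge\eta$ corresponds to $\dot A=\om(v,\cdot)w-\om(w,\cdot)v$, and $\tr(R\dot A)=2\om(Rv,w)$ for $R\in\R[A]$. Choose $v$ whose annihilating polynomial is the minimal polynomial of $A$. Then $R\mapsto Rv$ is injective on $\R[A]$, so every linear functional on $\R[A]$ has the form $R\mapsto2\om(Rv,w)$. Apply this to the functionals $\tr(RA)$ and $\tr R$.
\end{proof}

\subsection{Uniformly symplectic sequences}\label{s-uniform}

Fix an $\om$-compatible almost complex structure on $M$ and its metric. For a section $s$ of a hermitian line bundle with connection, we split $\nabla s=\partial s+\dbar s$ into complex linear and antilinear parts, and we use operator norms.

\begin{defin}
Let $N$ run through an unbounded set of positive integers. Let $L_N$ be hermitian line bundles with unitary connections and curvature forms $N\beta_N$. A sequence of smooth sections $s_N$ of $L_N$ is {\it uniformly symplectic\/} if there are constants $\kappa<1$ and $D\ge1$ such that
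\begin{gather}
\|\beta_N\|_\infty\le D,\qquad\|\nabla s_N\|_\infty=o(N),\qquad\|\nabla^2s_N\|_\infty\le N^D,\label{U1}\\
|\partial s_N|\ge N^{-D}\quad\text{and}\quad|\dbar s_N|\le\kappa|\partial s_N|\qquad\text{wherever }|s_N|\le1 .\label{U2}
\end{gather}
We use the same term for the zero sets $Z_N$. We say that $\beta$ is a {\it limit of uniformly symplectic hypersurfaces\/} if $\frac1N[Z_N]\to\beta$ as currents for some such sequence.
\end{defin}

In any unitary frame,
\begin{equation}\label{jac}
m\,\Re\nabla s\wedge\Im\nabla s\wedge\om^{m-1}=\big(|\partial s|^2-|\dbar s|^2\big)\,\om^m .
\end{equation}
Hence the $Z_N$ are symplectic submanifolds, and the definition is independent of the compatible structure, up to a change of $\kappa$ and $D$. The basic examples are provided by the following theorem.

\begin{theo}[Donaldson \cite{Do}; see also {\cite[Theorem 2]{Au1}}]\label{donaldson}
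Suppose that the curvature form of $L$ is symplectic and compatible with $J$. Then there are a constant $C$ and, for all large $N$, sections $s_N$ of $L^N$ such that
$$|s_N|+N^{-1/2}|\nabla s_N|+N^{-1}|\nabla^2s_N|+|\dbar_Js_N|\le C$$
on $M$, and $|\partial_Js_N|\ge C^{-1}\sqrt N$ wherever $|s_N|\le1$.
\end{theo}

\noindent (We have multiplied the usual sections by a constant.) The limit of the zero sets can always be read off from the curvature:

\begin{lem}\label{PL}
For a uniformly symplectic sequence, $\frac1N[Z_N]-\beta_N\to0$ as currents.
\end{lem}

\begin{proof}
Write $s=s_N$ and $\vartheta=\Im(\nabla s/s)$. Then $d\vartheta=2\pi[Z_N]-2\pi N\beta_N$, so it suffices to show that $\int_M|\nabla s/s|=o(N)$. The set $\{|s|\ge1\}$ contributes $o(N)$ by (\ref{U1}).

For $0<r\le1$, apply Stokes' theorem to the bounded form $\min(|s|,r)\,\vartheta\wedge\om^{m-1}$. By (\ref{U2}) and (\ref{jac}), we get
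$$\int_{\{|s|\le r\}}\frac{|\nabla s|^2}{|s|}\le CNr .$$
Since $|\nabla s|\ge N^{-D}$ there, the set $\{|s|\le N^{-D-1}\}$ contributes $O(1)$. The rest of $M$ is covered by $O(\log N)$ sets $\{r/2\le|s|\le r\}$, on each of which $\int|\nabla s/s|^2\le2CN$. By Cauchy--Schwarz, they contribute $O(\sqrt{N\log N})$.
\end{proof}

\section{Two flows on the space of polynomials}\label{s-poly}

We give the polynomials $p=1+\sum_{k=1}^ma_kt^k$ with positive coefficients the coordinates $y_k=\log a_k$. Rescaling $t$ translates $y$ along $(1,2,\dots,m)$. Let
$$Y=\R^m/\R(1,2,\dots,m),$$
with the quotient of the sup norm. Each $b\in\pcal$ defines a point $y(b)\in Y$, which is unchanged by symplectic linear maps and by positive multiples. We regard functions on $Y$ as functions on $\pcal$ and on $\pcal(M)$.

Put $u_k=(m-k+1)a_{k-1}/a_k$ for $1\le k\le m$, and $u_0=0$. The vector fields
$$H=-\sum_kk^2\frac\partial{\partial y_k}\,,\qquad S=\frac1{u_1+\dots+u_m}\sum_ku_k\frac\partial{\partial y_k}$$
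descend to smooth vector fields on $Y$ of norm at most $m^2$. They arise from Lemma \ref{ranktwo} as follows. Since $\log(1+\ep k)=\ep k-\frac12\ep^2k^2+O(\ep^3)$, every smooth function $\Psi$ on $Y$ satisfies
\begin{equation}\label{taylor}
\begin{aligned}
\Psi(b+\ep\,\xi\wedge\eta_1)&=\Psi(b)+\tfrac12\ep^2\,H\Psi(b)+O(\ep^3),\\
\Psi(b+\ep\,\xi\wedge\eta_2)&=\Psi(b)+\ep\,(u_1+\dots+u_m)\,S\Psi(b)+O(\ep^2).
\end{aligned}
\end{equation}
We shall need functions which decrease along both fields.

\subsection{Convergence to real roots}

Let $\hcal$ be the set of polynomials $\prod_{j=1}^m(1+\la_jt)$ with all $\la_j>0$, and let
$$\Delta(p)=\inf_{p^*\in\hcal}\ \max_k\big|\log(a_k/a_k^*)\big| ,$$
where the $a_k^*$ are the coefficients of $p^*$. This is a $1$-Lipschitz function on $Y$. If $p^*\in\hcal$ and $\Re t\ge0$, then $|p^*(t)|\ge2^{-m/2}p^*(|t|)$. Fix $\ep_0>0$ with $e^{11\ep_0}-1<2^{-m/2}$. Then a polynomial with $\Delta\le10\ep_0$ has no zeros in $\{\Re t\ge0\}$, so that
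\begin{equation}\label{inR}
\Delta(b)\le10\ep_0\ \Longrightarrow\ b\in\rcal .
\end{equation}

By a {\it trajectory\/} we mean a solution $y(\tau)$, $\tau\ge0$, of
$$\dot y=\theta(\tau)H+(1-\theta(\tau))\,S(y),$$
where $\theta:[0,\infty)\to[0,1]$ is any measurable function.

\begin{prop}\label{flow}
Along every trajectory, $\Delta$ is nonincreasing and tends to $0$. The convergence is uniform over all trajectories starting in a given compact set.
\end{prop}

\begin{proof}
The coefficients along a trajectory satisfy
\begin{equation}\label{linear}
\dot a_k=-\theta k^2a_k+\sigma\,(m-k+1)a_{k-1},\qquad\sigma=\frac{1-\theta}{u_1+\dots+u_m}.
\end{equation}
We now regard $\theta$ and $\sigma$ as given functions of $\tau$, so that (\ref{linear}) is a linear system. As in Birkhoff's theory of positive operators \cite{Bi}, we compare two of its solutions.

We first note that the system preserves $\hcal$. The flow of its second term adds a positive constant to each $\la_j$. The flow of its first term multiplies $a_k$ by $e^{-sk^2}$, which preserves $\hcal$ by Laguerre's theorem. (By interlacing of zeros, $p\mapsto p+\ep tp'$ preserves $\hcal$ for $\ep>0$. So does rescaling, and $((1+\ep k)e^{-\ep k})^n\to e^{-sk^2}$ when $\ep\to0$ and $n\ep^2\to2s$.) The solution operator of (\ref{linear}) is a limit of compositions of these two flows, and $\hcal$ is closed among polynomials with positive coefficients.

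Let $p^*(\tau)$ be any solution in $\hcal$, and put $c_k=a_k/a_k^*$. Then $c_0=1$ and
\begin{equation}\label{ratios}
\dot c_k=\sigma u_k^*\,(c_{k-1}-c_k).
\end{equation}
Thus $\max_{k\ge0}c_k$ is nonincreasing and $\min_{k\ge0}c_k$ is nondecreasing. Since $p^*$ may be chosen freely at any initial time, $\Delta$ is nonincreasing. It also follows that $u_k\asymp u_k^*$, with constants independent of $\tau$.

Write $p^*=\prod(1+\la_kt)$ with $\la_1\ge\dots\ge\la_m$. Then $a_k^*\asymp\la_1\cdots\la_k$, and so $u_k^*\asymp1/\la_k$. Hence there is an index $j\in\{0,\dots,m\}$ such that $\int_0^\infty\sigma u_k^*\,d\tau$ is finite for $k\le j$ and infinite for $k>j$. By (\ref{ratios}) and induction on $k$, each $c_k$ has a positive limit, and for $k>j$ this limit equals that of $c_j$. If $j=0$, we conclude that $\Delta\to0$.

Suppose that $j\ge1$. For $1\le k<m$ we have
\begin{equation}\label{gaps}
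\frac d{d\tau}\log\frac{u^*_{k+1}}{u^*_k}=2\theta-\sigma\,(u^*_{k+1}-2u^*_k+u^*_{k-1}).
\end{equation}
We claim that $\int_0^\infty\theta\,d\tau=\infty$. If $j=m$, this holds because $1-\theta=\sigma\sum u_k$ is integrable. If $j<m$, it follows from (\ref{gaps}) with $k=j$, since $u^*_{j+1}/u^*_j\asymp\la_j/\la_{j+1}$ is bounded away from $0$.

Now (\ref{gaps}) shows that $\la_k/\la_{k+1}\to\infty$ for $k<j$. If $j<m$, the definition of $j$ also gives $\la_j/\la_{j+1}\to\infty$ along some sequence of times tending to $\infty$. Along this sequence, the sum of $k$-fold products defining $a_k^*$ is dominated by the products containing $\la_1,\dots,\la_{\min(k,j)}$. Define $\tilde p\in\hcal$ by replacing $\la_k$ with $\la_kc_k/c_{k-1}$ for $k\le j$. Then
$$\tilde a_k/a_k^*=c_{\min(k,j)}+o(1)=c_k+o(1),$$
that is, $a_k/\tilde a_k\to1$. So $\Delta\to0$ in all cases.

The set of functions $\theta$ is weak-$*$ compact, and $y(\tau)$ depends continuously on $y(0)$ and $\theta$, because the equation is affine in $\theta$. The uniformity now follows from Dini's theorem.
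\end{proof}

\subsection{Lyapunov functions}

\begin{prop}\label{lyap}
There are smooth functions $V_1,V_2$ on $Y$ such that:
\begin{enumerate}
\item[(i)] $V_1(b)\le5$ implies $b\in\rcal$;
\item[(ii)] $HV_i<0$ and $SV_i<0$ on $\{V_1\ge0\}$, for $i=1,2$;
\item[(iii)] $V_2\ge-1$, and the sets $\{V_1\ge0,\ V_2\le c\}$ are compact.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\ell(y)=(1+|y|)\max(\Delta(y)-\ep_0,0)$, and let $W(y)$ be the supremum of $\int_0^\infty\ell\,d\tau$ over the trajectories starting at $y$. By Proposition \ref{flow}, the integrand vanishes after a time which is locally bounded in $y$. Hence $W$ is finite and locally Lipschitz. Considering trajectories that begin with an arc of $H$ or of $S$, we see that $HW\le-\ell$ and $SW\le-\ell$ almost everywhere. Since trajectories have bounded speed, there is a $c_0>0$ with $W\ge c_0(1+|y|)$ on $\{\Delta\ge2\ep_0\}$.

We also have $H\Delta\le0$ and $S\Delta\le0$ almost everywhere. Put
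$$W_1=\frac\Delta{\ep_0}+\frac W{1+W}-4,\qquad W_2=W .$$
On $\{\Delta>\ep_0\}$, the derivatives $HW_i$ and $SW_i$ are bounded above almost everywhere by a negative continuous function. Take a locally finite partition of unity $\{\phi_n\}$ with compact supports, and set $V_i=\sum_n\phi_n\cdot(W_i*\varrho_n)$. If the mollifiers $\varrho_n$ are narrow enough, then $|V_i-W_i|\le1$ on $Y$, and $HV_i<0$, $SV_i<0$ on $\{\Delta\ge2\ep_0\}$. Finally, $V_1\ge0$ implies $\Delta\ge2\ep_0$, while $V_1\le5$ implies $\Delta\le10\ep_0$. In view of (\ref{inR}), this proves (i)--(iii).
\end{proof}

\section{Construction of symplectic hypersurfaces}\label{s-exist}

\subsection{Corrugations}

We first construct loops of mean zero along which a function decreases by the same amount at every point, to leading order.

\begin{lem}\label{loop}
Let $\Psi$ be smooth on $Y$, and let $b_0\in\pcal$ satisfy $H\Psi(b_0)<0$ and $S\Psi(b_0)<0$. Then there are $\xi_0\in V^*$ and a smooth $V^*$-valued function $\eta(b,\xi,r,\phi)$, defined for $(b,\xi,r)$ near $(b_0,\xi_0,0)$ and $\phi\in\R/2\pi\Z$, which vanishes for $r=0$, has mean zero in $\phi$, and satisfies
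$$\Psi\big(b+\xi\wedge\eta(b,\xi,r,\phi)\big)\le\Psi(b)-r^2 .$$
\end{lem}

\begin{proof}
Take $\xi_0,\eta_1,\eta_2$ from Lemma \ref{ranktwo} for $b_0$, and let $\Psi'$, $\Psi''$ be the derivatives of $\Psi$ as a function on the open subset $\pcal$ of $\Lambda^2V^*$. By (\ref{taylor}), at $b_0$ we have
$$\Psi'(\xi_0\wedge\eta_2)\ne0,\qquad\Psi'(\xi_0\wedge\eta_1)=0,\qquad\Psi''(\xi_0\wedge\eta_1,\xi_0\wedge\eta_1)<0 .$$
For $(b,\xi)$ nearby, we rescale $\eta_2$, subtract a small multiple of it from $\eta_1$, and rescale $\eta_1$. This gives covectors $\eta_1,\eta_2$ depending smoothly on $(b,\xi)$ such that, at $b$,
$$\Psi'(\xi\wedge\eta_2)=1,\qquad\Psi'(\xi\wedge\eta_1)=0,\qquad\Psi''(\xi\wedge\eta_1,\xi\wedge\eta_1)=-8 .$$
Put $\eta=r\sin\phi\;\eta_1-2r^2\cos2\phi\;\eta_2$. The change in $\Psi$ is
$$-4r^2\sin^2\phi-2r^2\cos2\phi+O(r^3)=-2r^2+O(r^3).\qedhere$$
\end{proof}

Repeated corrugations may make a form very large without moving its image in $Y$ very far. It is therefore essential that the gain $\delta$ in the next proposition does not depend on $F$.

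\begin{prop}\label{stage}
Let $\Psi,W$ be smooth functions on $Y$, and let $E\subset Y$ be a compact set on which $H\Psi<0$ and $S\Psi<0$. Then there is a $\delta\in(0,1)$ with the following property. For each compact $F\subset\pcal(M)$ there is a compact $F'\subset\pcal(M)$ such that, given $\ep>0$ and a closed $2$-form $\beta$ with values in $F$, one can find a $1$-form $\alpha$ with $\|\alpha\|_\infty<\ep$ for which $\beta'=\beta+d\alpha$ has values in $F'$ and satisfies:
\begin{enumerate}
\item[(i)] $\Psi(\beta')\le\Psi(\beta)+\ep$ and $|W(\beta')-W(\beta)|\le1$ on $M$;
\item[(ii)] $\Psi(\beta')\le\Psi(\beta)-\delta$ at the points where $y(\beta)\in E$.
\end{enumerate}
\end{prop}

\begin{proof}
We begin by reducing to a compact set of models. Let $E'$ be a compact neighborhood of $E$. If $y(b)\in E'$, the polynomial of $b/a_1(b)$ lies in a fixed compact set. So there is a $\Lambda$ such that $T=A_b/(\Lambda a_1(b))$ has spectral radius at most $\frac12$. Let $G(b)$ be the $\om$-polarization of the inner product $\sum_{n\ge0}\langle T^n\cdot,T^n\cdot\rangle$. It depends smoothly on $b$, and $\|T\|_{G(b)}\le1$ by Lemma \ref{polar}. Thus, if $y(b)\in E$, any symplectic $G(b)$-orthonormal frame identifies $b/a_1(b)$ with a point of the compact set
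$$\kcal=\{b\in\pcal\subset\Lambda^2(\R^{2m})^*:\ a_1(b)=1,\ y(b)\in E,\ \|A_b\|\le\Lambda\}.$$

By Lemma \ref{loop} and compactness, there are $\ep_1,C_1>0$ as follows. For every $b_0\in\kcal$ there are a covector $\xi_0$ and a function $\eta$ as in the lemma, defined whenever $|b-b_0|$, $|\xi-\xi_0|$ and $|r|$ are at most $\ep_1$, with $|\xi\wedge\eta|\le C_1|r|$. We may assume that the closed $\ep_1$-neighborhood of $\kcal$ lies in $\pcal$. Fix $0<r<\min(1,\ep_1)$ so small that $(2m+2)C_1r\le\ep_1/2$, and that $W$ varies by at most $1$ over distances $(2m+2)C_1r$ in this neighborhood. Put $\delta=r^2/2$.

Now let $\beta$ be given. Write $a=a_1(\beta)$, a positive function on $M$, and let $M_E=\{x:y(\beta_x)\in E\}$. Near each $x\in M_E$, choose a smooth symplectic $G(\beta)$-orthonormal frame. It identifies $(\beta/a)_x$ with some $b_0\in\kcal$. Take the associated $\xi_0$ and $\eta$, and a function $f$ with $df_x=\xi_0$. On a small neighborhood of $x$ we have $y(\beta)\in E'$, $|\beta/a-b_0|\le\ep_1/2$ and $|df-\xi_0|\le\ep_1$.

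Since $M$ has dimension $2m$, these neighborhoods admit a finite refinement $U_1,\dots,U_h$ covering $M_E$ in which each point lies in at most $2m+1$ sets. Each $U_j$ inherits a frame and functions $f_j$, $\eta_j$. Let $\tilde\eta_j$ be the primitive of $\eta_j$ in $\phi$ with mean zero. Choose $\chi_j\in C_c^\infty(U_j,[0,1])$ with $\max_j\chi_j=1$ on $M_E$. Starting from $\beta_0=\beta$, we set $\beta_j=\beta_{j-1}+d\alpha_j$, where, in the frame on $U_j$,
$$\alpha_j=\frac a{K_j}\,\tilde\eta_j\big(\beta_{j-1}/a,\ df_j,\ r\chi_j,\ K_jf_j\big).$$
The form $\alpha_j$ is supported in $U_j$. As $K_j\to\infty$ we have $\alpha_j=O(1/K_j)$ and
$$\beta_j/a=\beta_{j-1}/a+df_j\wedge\eta_j\big(\beta_{j-1}/a,df_j,r\chi_j,K_jf_j\big)+O(1/K_j).$$
We choose $K_1,\dots,K_h$ in turn, so large that the errors are as small as required.

All the frames are orthonormal for the same metric $G(\beta)$, and at most $2m+1$ steps affect any one point. Hence, by induction,
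\begin{equation}\label{move}
|\beta_j/a-\beta/a|_{G(\beta)}\le(2m+2)C_1r\le\ep_1/2\qquad\text{on }\textstyle\bigcup U_i .
\end{equation}
In particular every $\alpha_j$ is defined. Since $\Psi$ is invariant under scaling and symplectic changes of frame, $\Psi(\beta_h)\le\Psi(\beta)-r^2\sum\chi_j^2$ up to an arbitrarily small error. So $\alpha=\sum\alpha_j$ satisfies (i) and (ii). Finally, $\beta_h=\beta$ outside $\bigcup U_i$, and $a_1$ and $G$ are continuous. Thus (\ref{move}) confines the values of $\beta_h$ to a compact subset of $\pcal(M)$ determined by $F$.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}

Let $\beta$ satisfy (\ref{numerical}), so that it has values in $\pcal(M)$. We say that $\beta$ is {\it approximable in\/} a set $F$ if there are $1$-forms $\alpha$ of arbitrarily small sup norm such that $\beta+d\alpha$ has values in $F$. By Lemma \ref{tame}, part (a) follows from:

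\begin{theo}\label{approx}
The form $\beta$ is approximable in a compact subset of $\rcal(M)$.
\end{theo}

\begin{proof}
Let $\mu(s,t)$ be a smoothing of $\min(s,t)$ whose partial derivatives are nonnegative with sum $1$, which equals $\min(s,t)$ for $|s-t|\ge1$, and which satisfies $\min(s,t)-1\le\mu(s,t)\le\min(s,t)$. With $V_1,V_2$ from Proposition \ref{lyap}, put
$$\Psi_c=\mu(V_1-2,\ V_2-c),\qquad c\in\R .$$
Note that $-1\le\partial\Psi_c/\partial c\le0$. Call $c$ {\it attainable\/} if $\beta$ is approximable in a compact subset of $\{\Psi_c<0\}\subset\pcal(M)$. All large $c$ are attainable, with $\alpha=0$. For $c\le-3$ we have $\{\Psi_c<0\}\subset\{V_1<3\}\subset\rcal(M)$. It therefore suffices to show that the infimum $c_*$ of the attainable values is $-\infty$.

Suppose that $c_*$ is finite. Proposition \ref{stage} applies to
$$\Psi=\Psi_{c_*},\qquad W=V_2,\qquad E=\{V_1\ge0,\ V_2\le c_*+10\},$$
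and provides $\delta$. Choose an attainable $c<c_*+\delta/4$, with compact set $F\subset\{\Psi_c\le-\gamma\}$, where $0<\gamma<1$. Put $c'=c_*-\delta/4$. Let $\hat\beta$ be an approximation of $\beta$ with values in $F$, and let $\beta'$ be obtained from $\hat\beta$ by the proposition, with $\ep<\gamma/2$. At each point of $M$, one of three cases occurs.

\smallskip\noindent(1) If $y(\hat\beta)\in E$, then $\Psi_{c'}(\beta')\le\Psi_c(\hat\beta)+\delta/2-\delta\le-\delta/2$.

\smallskip\noindent(2) If $V_1(\hat\beta)<0$, then $\Psi_{c_*}(\hat\beta)\le-2$, and so $\Psi_{c'}(\beta')\le-1$.

\smallskip\noindent(3) Otherwise $V_2>c_*+9$ at both $\hat\beta$ and $\beta'$. Where this inequality holds, if one of the functions $\Psi_s$ with $|s-c_*|\le1$ is negative, then all of them equal $V_1-2$. Hence $\Psi_{c_*}(\hat\beta)\le-\gamma$, and then $\Psi_{c'}(\beta')=\Psi_{c_*}(\beta')\le-\gamma/2$.

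\smallskip
Thus $\beta$ is approximable in $F'\cap\{\Psi_{c'}\le-\min(\gamma,\delta)/2\}$. This contradicts $c'<c_*$.
\end{proof}

To prove part (b), take $\alpha_i\to0$ such that all the forms $\beta+d\alpha_i$ have values in one compact subset of $\rcal(M)$. The structures $J_i=J(\beta+d\alpha_i)$ of Lemma \ref{tame} then take values in a compact set of $\om$-tame structures. A nonzero covector which is complex linear for a tame structure has a symplectic, positively cooriented kernel, so its antilinear part is smaller than its linear part by (\ref{jac}). By compactness, the ratio of the two is at most some $\kappa_0<1$ for all the $J_i$.

The connection $\nabla-2\pi\sqrt{-1}\,\alpha_i$ on $L$ has curvature form $\beta+d\alpha_i$. Theorem \ref{donaldson} gives sections $s_{i,N}$ of $L^N$. For $N$ larger than some $N_i$, they satisfy $\|\nabla s_{i,N}\|_\infty\le N^{3/4}$ and $\|\nabla^2s_{i,N}\|_\infty\le N^2$ with respect to this connection, as well as (\ref{U2}) with $\kappa=(1+\kappa_0)/2$. Let $i=i(N)$ tend to infinity so slowly that $N>N_{i(N)}$. The resulting sequence is uniformly symplectic. Its normalized curvature forms $\beta+d\alpha_{i(N)}$ converge to $\beta$ as currents, and Lemma \ref{PL} completes the proof.\qed

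\section{Positivity of limits of hypersurfaces}\label{s-converse}

By Lemma \ref{PL}, any limit of uniformly symplectic hypersurfaces is the weak-$*$ limit of the forms $\beta_N$, and so is a closed form with $L^\infty$ coefficients. Theorem \ref{main2} is contained in the following result.

\begin{theo}\label{converse}
Let $\beta$ be a limit of uniformly symplectic hypersurfaces, and let $x_0$ be a Lebesgue point of $\beta$ with value $b$. For every nonzero $e\in T_{x_0}M$ there is a $w\in T_{x_0}M$ such that
$$\om(e,w)>0,\qquad b(e,w)\ge0 .$$
Consequently $\om+tb$ is nondegenerate for all $t\ge0$.
\end{theo}

We work in a small Darboux ball $B\subset\C^m$ centered at $x_0$. After changing $\kappa$ and $D$, we may assume that (\ref{U1})--(\ref{U2}) hold on $B$ for the standard metric and complex structure. Constants $C,c$ below are independent of $N$.

\subsection{A Beltrami system}

Choose a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,\frac12]$ and $\chi=0$ on $[\frac34,\infty)$. Where $|s_N|<1$, let $R_N$ be the complex linear right inverse of $\partial s_N$ of least norm. Put
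$$\mu_N=\chi(|s_N|)\,R_N\circ\dbar s_N ,$$
extended by zero. This is a smooth field of antilinear endomorphisms of $\C^m$, with $\|\mu_N\|\le\kappa$. If $u$ maps a plane domain to $B$ and $\sigma=s_N\circ u$, then
\begin{equation}\label{chain}
\nabla_{\bar z}\sigma=\partial s_N(u_{\bar z})+\dbar s_N(u_z)=\partial s_N\big(u_{\bar z}+\mu_N(u)u_z\big)\qquad\text{where }|\sigma|\le\tfrac12 .
\end{equation}
The equation $u_{\bar z}+\mu_N(u)u_z=0$ says that $u$ is holomorphic for the smooth almost complex structure $(1+\mu_N)^{-1}i(1+\mu_N)$. Its solutions of class $W^{1,q}$, $q>2$, are therefore smooth \cite[Appendix B]{MS}. Let $Q=[0,1]^2\subset\C$.

\begin{lem}\label{solve}
There are $q\in(2,3)$ and $C_0$, depending only on $\kappa$ and $m$, with the following property. If $v\in\C^m$ is small and $\|\nu\|_{L^q(Q)}\le|v|$, then the equation
\begin{equation}\label{beltrami}
u_{\bar z}+\mu_N(u)u_z=\nu
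\end{equation}
has a solution $u:Q\to B$ which is the sum of a linear map $(\Re z)v+(\Im z)w$ and a $\Z[i]$-periodic $W^{1,q}_{\rm loc}$ map, with
$$|w|+\|u\|_\infty+\|du\|_{L^q}\le C_0|v| .$$
\end{lem}

\begin{proof}
Expand $g\in L^2(Q,\C^m)$ as $\sum g_ne_n$, where $e_n=e^{2\pi i\Re(\bar nz)}$ for $n\in\Z[i]$. Put
$$\ccal g=(\bar z-z)g_0+\sum_{n\ne0}\frac{g_n}{\pi in}e_n,\qquad\bcal g=-g_0+\sum_{n\ne0}\frac{\bar n}ng_ne_n .$$
The map $u=zv+\ccal g$ has the required form, with $w=iv-2ig_0$. It satisfies $u_{\bar z}=g$ and $u_z=v+\bcal g$. The operator $\bcal$ is unitary on $L^2$, and it is bounded on $L^4$ by Calder\'on--Zygmund theory. By interpolation, $\kappa\|\bcal\|_{L^q}<1$ for some $q\in(2,3)$, and $\ccal$ is bounded from $L^q$ to $W^{1,q}(Q)$.

Given a continuous $\hat u:Q\to B$, the equation $g+\mu_N(\hat u)(v+\bcal g)=\nu$ therefore has a unique solution $g\in L^q$. It satisfies $\|g\|_{L^q}\le2|v|/(1-\kappa\|\bcal\|_{L^q})$ and depends continuously on $\hat u$. So $u=zv+\ccal g$ obeys the stated bound. The assignment $\hat u\mapsto u$ is a compact self-map of the set of continuous maps from $Q$ to the closed ball of radius $C_0|v|$. By Schauder's theorem it has a fixed point.
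\end{proof}

The solutions are uniformly H\"older continuous with exponent $\varsigma=1-2/q$, however wildly $\mu_N$ oscillates.

\subsection{Keeping the curves away from the hypersurface}

A holomorphic section of a negative bundle over a disk is perfectly possible, provided that it is exponentially small in the interior. To exclude this behavior of $s_N\circ u$, we use the right side of (\ref{beltrami}) to push $u$ off $Z_N$ at many places.

Divide $Q$ into $n^2$ equal squares with centers $z_j$, where $n=\lceil(\log N)^{1/4}\rceil$. Define $\rho$ by $\rho^\varsigma=N^{-2D-1}$, and let $\zeta=(z-z_j)/\rho$ near $z_j$. We take
$$\nu_N=(1,\bar\zeta,\dots,\bar\zeta^{\,m-1})\quad\text{on each disk }|z-z_j|\le\rho,\qquad\nu_N=0\quad\text{elsewhere}.$$
Then $\|\nu_N\|_{L^q}\to0$. Fix a small $v\ne0$. For large $N$, let $u_N$ and $w_N$ be given by Lemma \ref{solve} with $\nu=\nu_N$, and put $\sigma_N=s_N\circ u_N$.

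\begin{lem}\label{pin}
For large $N$ and all $j$, we have $\ \max_{|z-z_j|=3\rho}|\sigma_N|\ge c\,\rho N^{-D}$.
\end{lem}

\begin{proof}
Let $U$ be the disk $|z-z_j|\le3\rho$. We may assume that $|\sigma_N|\le\frac14$ on $\partial U$. The set $u_N(U)$ lies in a ball $B'$ of radius $C\rho^\varsigma$ about a point $x_*\in u_N(\partial U)$. By (\ref{U1}), $|s_N|\le\frac12$ on $B'$.

Trivialize $L_N$ on $B'$ by radial parallel transport. The connection form is then $O(N\rho^\varsigma)$. The linear functional $l=\partial s_N(x_*)$ has norm at least $N^{-D}$, and on $B'$ we have $|\partial s_N-l|\le CN^D\rho^\varsigma=o(|l|)$. By (\ref{chain}),
$$\partial_{\bar z}\sigma_N+f\sigma_N=\partial s_N(\nu_N)\quad\text{on }U,\qquad\text{with }|f|\le|du_N| .$$
The Cauchy transform $g$ of $f1_U$ satisfies $\|g\|_\infty\le C\rho^\varsigma\|f\|_{L^q}=o(1)$. For $1\le k\le m$, Stokes' theorem gives
$$\frac1{2i}\int_{\partial U}\zeta^{k-1}e^g\sigma_N\,dz=\int_U\zeta^{k-1}e^g\,\partial s_N(\nu_N)\,dA=\rho^2\Big(\frac\pi k\,l_k+o(|l|)\Big),$$
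where $l_k$ is the $k$th component of $l$. Now choose $k$ with $|l_k|\ge|l|/\sqrt m$.
\end{proof}

\begin{prop}\label{positive}
For every bounded function $\varphi\ge0$ on $Q$,
$$\liminf_{N\to\infty}\int_Q\varphi\,u_N^*\beta_N\ge0 .$$
\end{prop}

\begin{proof}
Write $u_N^*\beta_N=f_N\,dA$. The $f_N$ are bounded in $L^{q/2}(Q)$, and we must show that every weak limit $f$ is nonnegative.

Let $\Omega$ be the interior of $Q$ with the disks $|z-z_j|\le\rho$ removed. On $\Omega$ the map $u_N$ is smooth, and by (\ref{chain}) the section $\sigma_N$ of $u_N^*L_N$ is holomorphic where $|\sigma_N|<\frac12$. Since $\Omega$ is connected and $\sigma_N\not\equiv0$ there by Lemma \ref{pin}, its zeros in $\Omega$ are isolated and have positive multiplicity. So $\vartheta=\Im(\nabla\sigma_N/\sigma_N)$ satisfies
\begin{equation}\label{intersect}
d\vartheta+2\pi Nf_N\,dA\ge0\qquad\text{on }\Omega
\end{equation}
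in the sense of distributions. Put
$$\psi_N=-\frac1{2\pi N}\int_{|\sigma_N|}^\infty\chi(2t)\,\frac{dt}t\,,\qquad\gamma_N=\frac{1-\chi(2|\sigma_N|)}{2\pi N}\,\vartheta .$$
Then
\begin{equation}\label{psi}
\frac{\min(0,\log|\sigma_N|)}{2\pi N}\le\psi_N\le0,
\end{equation}
and $\|\gamma_N\|_{L^q(Q)}\to0$ because $\|\nabla s_N\|_\infty=o(N)$. Where $\sigma_N$ is holomorphic we have $\vartheta=*d\log|\sigma_N|$. Hence $\vartheta=2\pi N(*d\psi_N+\gamma_N)$ on $\Omega$.

Let $P_N$ be the convolution of $\frac1{2\pi}\log|z|$ with the distribution $1_Qf_N+*d(1_Q\gamma_N)$. By the Calder\'on--Zygmund and Sobolev inequalities, the $P_N$ are bounded in $W^{1,q}(Q)$, and hence in $C^\varsigma(Q)$. By (\ref{intersect}) and (\ref{psi}),
$$\Phi_N=P_N+\psi_N\quad\text{is subharmonic on }\Omega,\qquad\Phi_N\le P_N .$$
Passing to a subsequence, we may assume that $f_N\to f$ weakly and $P_N\to P$ uniformly. The Laplacian of $P$ in the interior of $Q$ is $f$. So it remains to show that $P$ is subharmonic there.

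Let $M_j(t)$ be the maximum of $\Phi_N$ on the circle $|z-z_j|=t$. By the three circles theorem, it is a convex function of $\log t$ for $\rho<t<\frac1{2n}$. By Lemma \ref{pin} and (\ref{psi}),
$$M_j(2\rho)\le P_N(z_j)+C\rho^\varsigma,\qquad M_j(3\rho)\ge P_N(z_j)-C\rho^\varsigma-C\frac{\log N}N .$$
The slope of $M_j$ in $\log t$ is therefore at least $-C(\log N)/N$ for $t\ge3\rho$. Since $\log(1/\rho)=O(\log N)$, there are points $z_j'$ with
\begin{equation}\label{goodpoints}
|z_j'-z_j|=\frac1{3n}\,,\qquad\Phi_N(z_j')\ge P_N(z_j)-C\frac{(\log N)^2}N .
\end{equation}

Next consider the barrier
$$G_N(z)=\frac1{\log(1/\rho)}\sum_j\log\frac2{|z-z_j|}.$$
It is positive on $Q$, harmonic away from the $z_j$, and at least $1$ on the disks $|z-z_j|\le2\rho$. Moreover $G_N(z_j')\le n^2\log(6n)/\log(1/\rho)\to0$.

Let $U$ be a closed disk in the interior of $Q$ with center $z_*$, and let $h$ be the harmonic extension of $P|_{\partial U}$. The maximum principle on $U\setminus\bigcup_j\{|z-z_j|<2\rho\}$ gives
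$$\Phi_N\le h+\|P_N-P\|_\infty+CG_N$$
on that set. Evaluate this at $z_j'$, where $z_j$ is a center nearest to $z_*$, and let $N\to\infty$. By (\ref{goodpoints}) we obtain $P(z_*)\le h(z_*)$. Thus $P$ has the sub-mean value property.
\end{proof}

\subsection{Proof of Theorem \ref{converse}}

Let $|e|=1$ and take $v=re$ with $r>0$ small. Since $u_N$ is a linear map plus a periodic one, every constant $2$-form $b'$ satisfies $\int_Qu_N^*b'=b'(v,w_N)$.

Let $X$ and $X'$ be the $L^2$ norms of $\partial_zu_N$ and $\partial_{\bar z}u_N$. Equation (\ref{beltrami}) gives $X'\le\kappa X+o(1)$. Also $X+X'\ge r$, because $\partial_zu_N+\partial_{\bar z}u_N$ has mean $v$. Hence
\begin{equation}\label{area}
\om(v,w_N)=X^2-X'^2\ge\frac{1-\kappa}{1+\kappa}\,r^2-o(1)\qquad(N\to\infty).
\end{equation}

We next replace $\beta_N$ by $b$ in Proposition \ref{positive}. Let $B_r$ be the ball of radius $2C_0r$ about $x_0$. By \cite{IL}, there is a bounded linear operator $\ical$ from $2$-forms in $L^{4m}(B_r)$ to $1$-forms in $W^{1,4m}(B_r)$ such that $d\ical\theta=\theta$ for closed $\theta$. It is compact as a map into continuous forms, and by scaling,
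$$\|\ical\theta\|_\infty\le Cr\Big(\frac1{|B_r|}\int_{B_r}|\theta|^{4m}\Big)^{1/4m}.$$
Thus $\alpha_N=\ical(\beta_N-b)$ converges uniformly to $\ical(\beta-b)$. Since $\beta$ is bounded and $x_0$ is a Lebesgue point, the limit has norm at most $r\epsilon(r)$, where $\epsilon(r)\to0$ as $r\to0$.

Let $\varphi:Q\to[0,1]$ be smooth with support in the interior. Integrating by parts (after mollifying $\alpha_N$), we get
$$b(v,w_N)=\int_Q\varphi\,u_N^*\beta_N+\int_Q(1-\varphi)\,u_N^*b+\int_Qd\varphi\wedge u_N^*\alpha_N .$$
Proposition \ref{positive} and H\"older's inequality now give
\begin{equation}\label{degree}
\liminf_{N\to\infty}b(v,w_N)\ge-Cr^2\Big(\|1-\varphi\|_{L^{q/(q-2)}}+\epsilon(r)\|d\varphi\|_\infty\Big),
\end{equation}
with $C$ independent of $r$ and $\varphi$. The quantity in parentheses can be made arbitrarily small by choosing first $\varphi$ and then $r$. The vectors $w_N/r$ are bounded by $C_0$. By (\ref{area}) and (\ref{degree}), they have a limit point $w$ with $\om(e,w)\ge\frac{1-\kappa}{1+\kappa}$ and $b(e,w)\ge0$.\qed

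\section{Ample line bundles}\label{s-ample}

\subsection{Proof of Theorem \ref{main3}}

The equivalence of (i) and (ii) follows from \cite[\S1.1]{MNW}, where it is shown that the complex structures tamed by two linear symplectic forms make up a nonempty set exactly when the segment between the forms is nondegenerate, and that this set is then contractible. Clearly (iv) implies (iii).

The polynomial of $\beta+\om_k$ with respect to $\om+\om_k$ is $(1+t)^kp_\beta(t)$. If (iii) holds, Theorem \ref{main2} shows that $p_\beta(t)>0$ for $t\ge0$ at every point of $M$. Since $\beta$ is nondegenerate, this is (i).

Finally assume (i). At each point, $p_\beta$ has degree $m$ and is positive on $[0,\infty)$. By P\'olya's theorem \cite[Theorem 56]{HLP}, all the coefficients of $(1+t)^kp_\beta(t)$ are positive for some $k$. This property persists at nearby points and for larger $k$. By compactness, $\beta+\om_k$ satisfies (\ref{numerical}) on $M\times\CP^k$ for all large $k$. It is the curvature form of $L\boxtimes\mathcal O(1)$, so Theorem \ref{main1}(b) gives (iv).\qed

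\begin{rem}
The proof uses nothing about $\CP^k$ except its dimension. Any compact integral symplectic manifold of sufficiently large dimension serves equally well.
\end{rem}

For curvature of type $(1,1)$, no stabilization is needed.

\begin{cor}\label{oneone}
Suppose that the curvature form $\beta$ of $L$ is nondegenerate and is of type $(1,1)$ for an $\om$-compatible almost complex structure. Then $\beta$ is a limit of uniformly symplectic hypersurfaces in $M$ if and only if it is positive.
\end{cor}

\begin{proof}
The eigenvalues $\la_j$ are real and nonzero. So each of (\ref{numerical}) and (\ref{ray}) is equivalent to their positivity.
\end{proof}

In particular, let $L$ be a holomorphic hermitian line bundle with nondegenerate curvature on a compact K\"ahler manifold. If infinitely many of its powers have uniformly symplectic {\it smooth\/} sections for the Chern connection, then $L$ is ample in the sense of algebraic geometry, by Corollary \ref{oneone} and Kodaira's theorem.

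Theorem \ref{converse} also gives an obstruction that involves no choice of curvature form.

\begin{cor}
If there is a uniformly symplectic sequence with $c_1(L_N)=N\mathbf b$, where $\mathbf b\in H^2(M,\R)$, then $\int_M([\om]+t\mathbf b)^m>0$ for all $t\ge0$.
\end{cor}

\begin{proof}
A subsequence of the $\beta_N$ converges weak-$*$ to a closed $L^\infty$ form $\beta$ in the class $\mathbf b$. By Lemma \ref{PL} and Theorem \ref{converse}, $(\om+t\beta)^m>0$ almost everywhere. Smoothing $\beta$ within its class shows that the integral of this form is the stated cup product.
\end{proof}

\subsection{An example}\label{s-example}

Let $X$ be a hyperk\"ahler K3 surface with K\"ahler forms $\om_I,\om_J,\om_K$, where $\om_I$ is integral. Put $\beta=\om_I$ and
$$\om=\cos\phi\;\om_I+\sin\phi\;\om_J,\qquad0\le\phi<\pi .$$
Then $p_\beta(t)=1+2t\cos\phi+t^2$, so condition (i) of Theorem \ref{main3} always holds. For $\phi\ge\pi/2$ we have $\int_X\beta\wedge\om\le0$, and no positive multiple of $[\beta]$ is dual to a symplectic surface. Thus one cannot take $k=0$ in Theorem \ref{main3}.

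On $X\times\CP^1$ the eigenvalues are $e^{\pm i\phi}$ and $1$, and the polynomial is
$$1+(1+2\cos\phi)(t+t^2)+t^3 .$$
By Lemma \ref{tame}, the form $\beta+\om_1$ is itself compatible with a tame structure only for $\phi<\pi/2$. Theorem \ref{main1} produces symplectic hypersurfaces dual to $N[\beta+\om_1]$ for all $\phi<2\pi/3$ and large $N$. When $\phi>\pi/2$, these hypersurfaces meet the generic fiber $X\times\{\mathrm{pt}\}$ in a surface of negative symplectic area. For $\phi\ge2\pi/3$ the class has nonpositive symplectic volume, and there are no such hypersurfaces. So Theorem \ref{main1} is sharp in this family.

\begin{thebibliography}{MNW}

\bibitem[Au1]{Au1} D. Auroux, Asymptotically holomorphic families of symplectic submanifolds, {\it Geom. Funct. Anal.} 7 (1997), 971--995.

\bibitem[Au2]{Au2} D. Auroux, Estimated transversality in symplectic geometry and projective maps, arXiv:math/0010052.

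\bibitem[Ba]{Ba} V. Bangert, Existence of a complex line in tame almost complex tori, {\it Duke Math. J.} 94 (1998), 29--40.

\bibitem[Bi]{Bi} G. Birkhoff, Extensions of Jentzsch's theorem, {\it Trans. Amer. Math. Soc.} 85 (1957), 219--227.

\bibitem[Bo]{Bo} B. Bojarski, Generalized solutions of a system of differential equations of first order and of elliptic type with discontinuous coefficients, {\it Mat. Sb.} 43 (1957), 451--503.

\bibitem[DP]{DP} J.-P. Demailly and M. P\u aun, Numerical characterization of the K\"ahler cone of a compact K\"ahler manifold, {\it Ann. of Math.} 159 (2004), 1247--1274.

\bibitem[Do]{Do} S. K. Donaldson, Symplectic submanifolds and almost-complex geometry, {\it J. Differential Geom.} 44 (1996), 666--705.

\bibitem[Gr]{Gr} M. Gromov, {\it Partial Differential Relations}, Springer, 1986.

\bibitem[Ha]{Ha} M. J. D. Hamilton, Representing homology classes by symplectic surfaces, arXiv:1109.5136.

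\bibitem[HLP]{HLP} G. H. Hardy, J. E. Littlewood and G. P\'olya, {\it Inequalities}, 2nd ed., Cambridge University Press, 1952.

\bibitem[IL]{IL} T. Iwaniec and A. Lutoborski, Integral estimates for null Lagrangians, {\it Arch. Rational Mech. Anal.} 125 (1993), 25--79.

\bibitem[Ku]{Ku} N. H. Kuiper, On $C^1$-isometric imbeddings I, {\it Indag. Math.} 17 (1955), 545--556.

\bibitem[Le]{Le} H. V. L\^e, Realizing homology classes by symplectic submanifolds, arXiv:math/0505562.

\bibitem[Li]{Li} T.-J. Li, Existence of symplectic surfaces, arXiv:0812.4929.

\bibitem[MNW]{MNW} P. Massot, K. Niederkr\"uger and C. Wendl, Weak and strong fillability of higher dimensional contact manifolds, {\it Invent. Math.} 192 (2013), 287--373; arXiv:1111.6008.

\bibitem[MS]{MS} D. McDuff and D. Salamon, {\it $J$-holomorphic Curves and Symplectic Topology}, 2nd ed., American Mathematical Society, 2012.

\bibitem[Op]{Op} E. Opshtein, Singular polarizations and symplectic embeddings, arXiv:1011.6358.

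\bibitem[PS]{PS} G. P\'olya and I. Schur, \"Uber zwei Arten von Faktorenfolgen in der Theorie der algebraischen Gleichungen, {\it J. Reine Angew. Math.} 144 (1914), 89--113.

\bibitem[SZ]{SZ} B. Shiffman and S. Zelditch, Asymptotics of almost holomorphic sections of ample line bundles on symplectic manifolds, {\it J. Reine Angew. Math.} 544 (2002), 181--222.

\bibitem[ST]{ST} A. Sukhov and A. Tumanov, Regularization of almost complex structures and gluing holomorphic discs to tori, arXiv:0809.4651.

\end{thebibliography}

\end{document}
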